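\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Ant}{\mathcal N}
\newcommand{\Layer}{\mathcal A}
\newcommand{\HH}{\mathbb H}

\title[Real stability from Pascal's rule and Rolle's theorem]
{Real stability of two-layer antichain polynomials from Pascal's rule and Rolle's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Jiang's theorem that the
layer-refined antichain polynomial of \([2]\times[n]\times[k]\) is real
stable. When the two layers are allowed to be different rectangles, the
generating function obeys three difference equations, and Pascal's rule
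verifies its determinant formula. This replaces the lattice-path bijections
of the earlier proofs. Stability then follows from Rolle's theorem and one
logarithmic derivative, with no interlacing argument. We also recover the
simplicity and negativity of the diagonal zeros and, for \(k=n+1\),
palindromicity and strict gamma-positivity.
\end{abstract}

\maketitle

\section{Introduction}

Let \([r]\) be the chain \(1<\cdots<r\), empty when \(r=0\), and give
products of chains the componentwise order. For a finite poset \(P\), the
\emph{antichain polynomial} \(\Ant_P(x)\) is the sum of \(x^{|S|}\) over all
antichains \(S\), that is, over all sets of pairwise incomparable elements.
Conjectures~4.3 and~4.5 of Ding and Dong \cite{DingDong} assert that
\(\Ant_{[2]\times[n]\times[k]}\) has only real zeros, and that it is
palindromic and gamma-positive if \(k=n+1\). Jiang \cite{Jiang} proved both
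through a refinement in two variables.

The poset \([2]\times[n]\times[k]\) is the union of the layers
\(L_1=\{1\}\times[n]\times[k]\) and \(L_2=\{2\}\times[n]\times[k]\). The
refinement is the sum over its antichains
\[
 \Layer_{n,k}(u,v)=\sum_S u^{|S\cap L_1|}v^{|S\cap L_2|}.
\]
Write \(\HH\) for the open upper half-plane. A real polynomial in \(u,v\) is
\emph{real stable} if it has no zero in \(\HH\times\HH\). Our aim is a
simpler proof of the following result.

\begin{theorem}[Jiang]\label{thm:stable}
If \(n,k\geq1\), then \(\Layer_{n,k}(u,v)\neq0\) for all \(u,v\in\HH\).
In other words, \(\Layer_{n,k}\) is real stable.
\end{theorem}

The other two theorems in the introduction of \cite{Jiang} concern the
diagonal \(\Layer_{n,k}(x,x)=\Ant_{[2]\times[n]\times[k]}(x)\). We prove
them as well.

\begin{theorem}[Jiang]\label{thm:simple}
If \(n,k\geq1\), then the zeros of \(\Ant_{[2]\times[n]\times[k]}\) are
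negative real numbers of multiplicity one. Its coefficients are therefore
strictly log-concave and unimodal, and when padded with zeros they form a
P\'olya frequency sequence of infinite order.
\end{theorem}

\begin{theorem}[Jiang]\label{thm:gamma}
If \(m\geq1\), then \(\Ant_{[2]\times[m]\times[m+1]}\) is palindromic of
degree \(2m\), with \(2m\) distinct negative zeros, and it equals
\(\sum_{i=0}^m\gamma_ix^i(1+x)^{2m-2i}\) with every \(\gamma_i>0\).
\end{theorem}

The three earlier proofs known to us all count the antichains by a
bijection. Jiang uses a first-crossing reflection of Krattenthaler and
Sulanke \cite{KS}, whose formula is related to one of Kreweras and Poupard
\cite{KP}. Jiang then passes to two families of Jacobi polynomials, applies
the interlacing theorem of Driver, Jordaan, and Mbuyi \cite{DJM}, and finds
the signs of the residues of a quotient. Ding and Ding \cite{DingDing}, in
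proving a further conjecture from \cite{DingDong}, carry out the reflection
for unequal rectangles. They need only one Jacobi family, from which they
derive interlacing and residue signs. Chen, Dong, and Tang \cite{CDT} obtain
the count from a bijection with labeled Dyck paths.

Our main simplification is to dispense with the bijection.
Section~\ref{sec:count} proves the known counting formula by an induction
that looks only at the last point in each layer. There is no crossing to
locate and no inverse map to construct. Section~\ref{sec:closed} writes the
result in terms of one polynomial \(H\), as in \cite{DingDing}.
Section~\ref{sec:stable} factors \(H\) by Rolle's theorem and reads off
stability from \(xH'/H\), without hypergeometric transformations, orthogonal
polynomials, or interlacing. These three sections prove
Theorem~\ref{thm:stable} and rely on no cited result. Our comparison with
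\cite{CDT} is based on the method described in its introduction. The
calculations that follow the enumeration may overlap with that paper, and we
claim no priority for them.

\section{Enumeration by differences}\label{sec:count}

Represent \((\ell,i,j)\in L_\ell\) by the point \((n+1-i,j)\). Call a set of
points \emph{increasing} if it can be listed so that both coordinates
increase strictly. In the new coordinates, the antichains of one layer are
the increasing subsets of \([n]\times[k]\). A point \((i,j)\) of \(L_1\) is
comparable with a point \((i',j')\) of \(L_2\) exactly when \(i\geq i'\) and
\(j\leq j'\). Accordingly, call a pair \((A,B)\) of increasing sets
\emph{admissible} if
\begin{equation}\label{eq:admissible}
 i<i'\ \text{ or }\ j>j'
 \qquad\text{for all }(i,j)\in A,\ (i',j')\in B.
\end{equation}
Let \(W(a,b,c,d)\) be the sum of \(u^{|A|}v^{|B|}\) over the admissible pairs
with \(A\subseteq[a]\times[b]\) and \(B\subseteq[c]\times[d]\). Thus
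\(\Layer_{n,k}=W(n,k,n,k)\).

With the convention that \(\binom rs=0\) unless \(0\leq s\leq r\), put
\[
 F_{a,b}(x)=\sum_{p\geq0}\binom ap\binom bp x^p,
 \qquad
 G_{a,b}(x)=\sum_{p\geq1}\binom{a+1}{p+1}\binom{b-1}{p-1}x^p.
\]
An increasing set is specified by its two projections, which are arbitrary
sets of equal size. Hence \(F_{a,b}\) counts the increasing subsets of
\([a]\times[b]\) by size. The following formula is proved by reflection in
\cite[Lemma~2.2]{DingDing}, following \cite{KS,Jiang}.

\begin{theorem}[Two-rectangle formula]\label{thm:count}
If \(0\leq a\leq c\) and \(0\leq d\leq b\), then
\begin{equation}\label{eq:count}
 W(a,b,c,d)=F_{a,b}(u)F_{d,c}(v)-G_{a,b}(u)G_{d,c}(v).
\end{equation}
\end{theorem}

\begin{proof}
Denote the right side by \(R(a,b,c,d)\), and use induction on \(a+b+c+d\).
If \(a=0\), both sides are \(F_{d,c}(v)\). If \(d=0\), both are
\(F_{a,b}(u)\). We may therefore assume that all four parameters are
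positive.

Let \(\Delta_a,\Delta_b,\Delta_c,\Delta_d\) be the backward differences in
the four arguments; for instance,
\(\Delta_aW=W(a,b,c,d)-W(a-1,b,c,d)\). This difference counts the pairs in
which the bound \(a\) is attained, meaning that some point of \(A\) has
first coordinate \(a\). By inclusion--exclusion, a difference in two
arguments counts the pairs in which both bounds are attained. On the
algebraic side, Pascal's rule gives
\begin{equation}\label{eq:pascal}
 \Delta_a\Delta_bF_{a,b}=xF_{a-1,b-1},\qquad
 \Delta_a\Delta_bG_{a,b}=xG_{a-1,b-1}
\end{equation}
for \(a\geq1\) and \(b\geq2\).

\smallskip
\emph{Case 1: \(b>d\).}
The increasing set \(A\) attains both \(a\) and \(b\) exactly when its last
point is \((a,b)\). Since \(b>d\), this point satisfies
\eqref{eq:admissible} with every point of \([c]\times[d]\). Deleting it gives
\[
 \Delta_a\Delta_bW=u\,W(a-1,b-1,c,d).
\]
As \(b\geq2\), \eqref{eq:pascal} gives the same equation for \(R\).

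\smallskip
\emph{Case 2: \(c>a\).}
Now the point \((c,d)\) of \(B\) imposes no restriction on \(A\), so in the
same way
\[
 \Delta_c\Delta_dW=v\,W(a,b,c-1,d-1).
\]
As \(c\geq2\), \eqref{eq:pascal} with \((d,c)\) in place of \((a,b)\) gives
the same equation for \(R\).

\smallskip
\emph{Case 3: \(a=c\) and \(b=d\).}
Points \((a,j)\in A\) and \((i',d)\in B\) would violate
\eqref{eq:admissible}, because \(a=c\geq i'\) and \(j\leq b=d\). Therefore
\[
 \Delta_a\Delta_dW=0.
\]
By Pascal's rule, the coefficient of \(u^pv^q\) in \(\Delta_a\Delta_dR\) is
\begin{multline*}
 \binom{a-1}{p-1}\binom bp\binom cq\binom{d-1}{q-1}
 -\binom ap\binom{b-1}{p-1}\binom{c-1}{q-1}\binom dq\\
 =\binom ap\binom bp\binom cq\binom dq
  \left(\frac{pq}{ad}-\frac{pq}{bc}\right)=0.
\end{multline*}

In each case, the common equation determines the value at \((a,b,c,d)\) from
values at quadruples of smaller sum that still satisfy the hypotheses of the
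theorem. Hence \(W=R\).
\end{proof}

\section{Closed form in one polynomial}\label{sec:closed}

Fix \(n,k\geq1\), let \(m=\min(n,k)\), and set
\[
 H(x)=\sum_{p=0}^m\binom np\binom kp\frac{x^p}{p+1},\qquad
 K(x)=xH'(x),\qquad
 \lambda=\frac{(n+1)(k+1)}{nk}.
\]
Note that \(\lambda>1\). The next identity is also contained in
\cite[Corollary~2.4 and Lemma~3.2]{DingDing}.

\begin{proposition}\label{prop:closed}
We have
\begin{equation}\label{eq:closed}
 \Layer_{n,k}(u,v)
 =\bigl(H(u)+K(u)\bigr)\bigl(H(v)+K(v)\bigr)-\lambda K(u)K(v).
\end{equation}
\end{proposition}

\begin{proof}
The coefficient of \(x^p\) in \(K\) is \(\frac p{p+1}\binom np\binom kp\).
Comparing coefficients gives
\[
 F_{n,k}=F_{k,n}=H+K,\qquad
 G_{n,k}=\frac{n+1}kK,\qquad
 G_{k,n}=\frac{k+1}nK.
\]
Insert these in \eqref{eq:count} with \((a,b,c,d)=(n,k,n,k)\).
\end{proof}

\section{Rolle's theorem and real stability}\label{sec:stable}

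The next lemma is classical. Its proof is the usual argument from a
Rodrigues formula; compare \cite[Section~4.3]{Szego}.

\begin{lemma}\label{lem:rolle}
There are distinct positive numbers \(r_1,\ldots,r_m\) such that
\(H(x)=\prod_{j=1}^m(1+x/r_j)\).
\end{lemma}

\begin{proof}
Since \(H\) is symmetric in \(n\) and \(k\), assume \(m=n\leq k\). The
polynomial \(f(t)=t^k(t-1)^{n+1}\) and its first \(n-1\) derivatives vanish
at \(0\) and \(1\). Repeated use of Rolle's theorem therefore gives \(n\)
distinct zeros of \(f^{(n)}\) in \((0,1)\). By Leibniz's rule,
\[
 \frac{f^{(n)}(t)}{n!}
 =\sum_{p=0}^n\binom kp\binom{n+1}{p+1}t^{k-p}(t-1)^{p+1}
 =(n+1)t^k(t-1)H\Bigl(1-\frac1t\Bigr).
\]
The map \(t\mapsto1-1/t\) sends these zeros to \(n\) distinct negative zeros
of \(H\). Finally, \(\deg H=n\) and \(H(0)=1\).
\end{proof}

Logarithmic differentiation now gives
\begin{equation}\label{eq:phi}
 \phi(x):=\frac{K(x)}{H(x)}=m-\sum_{j=1}^m\frac{r_j}{x+r_j}.
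\end{equation}
Each term \(-r_j/(x+r_j)\) maps \(\HH\) into \(\HH\), and so does \(\phi\).
We finish with the half-plane observation that also ends Jiang's proof.

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Let \(u,v\in\HH\). The polynomial \(K=\phi H\) has no zero in \(\HH\), so
\eqref{eq:closed} yields
\[
 \frac{\Layer_{n,k}(u,v)}{K(u)K(v)}
 =\Bigl(1+\frac1{\phi(u)}\Bigr)\Bigl(1+\frac1{\phi(v)}\Bigr)-\lambda.
\]
Both factors in parentheses have negative imaginary part. Their product
cannot be \(\lambda\), since \(\operatorname{Im}w<0\) implies
\(\operatorname{Im}(\lambda/w)>0\).
\end{proof}

\section{Simple negative zeros}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
Put \(N(x)=\Layer_{n,k}(x,x)\). Its zeros are real by
Theorem~\ref{thm:stable} and complex conjugation, and they are negative
because \(N\geq1\) on \([0,\infty)\).

Let \(x_0\) be a zero of \(N\). If \(H(x_0)\) were zero, then
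\eqref{eq:closed} and Lemma~\ref{lem:rolle} would give
\(N(x_0)=(1-\lambda)x_0^2H'(x_0)^2\neq0\). So \(H(x_0)\neq0\), and near
\(x_0\) we have
\[
 N=H^2\cdot(g\circ\phi),\qquad g(y)=(1+y)^2-\lambda y^2.
\]
The quadratic \(g\) has discriminant \(4\lambda\neq0\), so its zero
\(\phi(x_0)\) is simple. Also \(\phi'(x_0)=\sum_jr_j/(x_0+r_j)^2>0\) by
\eqref{eq:phi}. Hence
\[
 N'(x_0)=H(x_0)^2\,g'(\phi(x_0))\,\phi'(x_0)\neq0.
\]

The remaining assertions are standard. We have shown that
\(N=\sum_{j=0}^wb_jx^j\), where \(w=\deg N\), is a product of factors
\(1+sx\) with \(s>0\). Thus every \(b_j\) is positive. Newton's inequalities
for real-rooted polynomials state that
\[
 b_j^2\geq\Bigl(1+\frac1j\Bigr)\Bigl(1+\frac1{w-j}\Bigr)b_{j-1}b_{j+1}
 \qquad(0<j<w),
\]
which gives strict log-concavity and hence unimodality. The Toeplitz matrix
\((b_{i-j})\) is the product of the bidiagonal Toeplitz matrices of the
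factors \(1+sx\). These have nonnegative minors, and by the Cauchy--Binet
formula so does their product. This is the P\'olya frequency property.
\end{proof}

\section{Palindromicity and gamma-positivity}

For \((n,k)=(m,m+1)\), the polynomial \(H\) is a Narayana polynomial, and
its symmetry passes directly to \(N\). The concluding pairing of reciprocal
zeros is standard and is also used in \cite{Jiang}.

\begin{proof}[Proof of Theorem~\ref{thm:gamma}]
The coefficient \([x^p]H=\frac1{m+1}\binom{m+1}p\binom{m+1}{p+1}\) is
unchanged by \(p\mapsto m-p\). Hence
\[
 x^mH(1/x)=H(x),\qquad x^mK(1/x)=mH(x)-K(x).
\]
Here \(\lambda=1+2/m\), so \eqref{eq:closed} becomes
\[
 N=H^2+\frac2mK(mH-K)
  =x^m\Bigl(H(x)H(1/x)+\frac2mK(x)K(1/x)\Bigr).
\]
Thus \(x^{2m}N(1/x)=N(x)\). Since \(N(0)=1\), the polynomial \(N\) is monic
and palindromic of degree \(2m\).

By Theorem~\ref{thm:simple}, it has \(2m\) distinct negative zeros.
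Inversion is an involution on this set of even size, and its only possible
fixed point is \(-1\), so it has no fixed point. The zeros therefore form
\(m\) pairs \(\{-s_j,-1/s_j\}\) with \(s_j>1\), and
\[
 N(x)=\prod_{j=1}^m\bigl((1+x)^2+\delta_jx\bigr),
 \qquad \delta_j=s_j+s_j^{-1}-2>0.
\]
On expanding, \(\gamma_i\) is the \(i\)-th elementary symmetric function of
\(\delta_1,\ldots,\delta_m\), which is positive for \(0\leq i\leq m\).
\end{proof}

\section{Further questions}

The proof still passes through the explicit formula \eqref{eq:count}. Can
stability be deduced from recurrences for \(W\) without solving them? Such
an argument might indicate which Ferrers shapes can replace the rectangle
\([n]\times[k]\) in Theorem~\ref{thm:stable}.

\end{document}
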